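\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\FO}{\mathsf{FO}}
\newcommand{\CL}{\mathsf{C}}
\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Fb}{\boldsymbol{F}}

\title{Finite-Variable Invariance Has No Effective Syntax\\ over Finite Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An effective syntax for an equivalence relation $\sim$ on finite structures is a recursively enumerable set of first-order sentences that defines exactly the $\sim$-invariant first-order properties. Modal logic provides one for bisimilarity. For equivalence in the $k$-variable logics $\FO^k$ and $\CL^k$, that is, for pebble games and the Weisfeiler--Leman tests, the obvious candidates are known to fail. We prove that every other candidate fails as well, for all $k\ge 2$. In fact, no recursively enumerable set of $\CL^k$-invariant first-order sentences defines all of the $\FO^2$-invariant first-order properties. The proof yields a dichotomy: among the equivalences on graphs that refine $\CL^2$-equivalence and are preserved by a simple substitution operation, only isomorphism has an effective syntax. We also show that the monadic second-order properties invariant under colour refinement have no effective syntax, even on graphs of treewidth two.
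\end{abstract}

\section{Introduction}\label{intro}

A first-order ($\FO$) sentence is invariant under an equivalence relation $\sim$ on structures if it never distinguishes two $\sim$-equivalent structures. A characterisation theorem for $\sim$ replaces this semantic condition with a syntactic one. The best known example is van Benthem's theorem~\cite{vB76}, according to which the bisimulation-invariant $\FO$-properties are those definable in modal logic. Such theorems tell us which language is appropriate for a given notion of observation. Their versions for finite structures have lately been used to determine the expressive power of graph neural networks~\cite{Barcelo20,KL26}.

Quite a few characterisation theorems remain true over finite structures. This is so for bisimulation~\cite{Rosen97}, for its two-way, global and graded variants~\cite{Otto04,Otto26}, and for guarded bisimulation~\cite{Otto12}. In each case, the invariant properties have an \emph{effective syntax}: there is a recursively enumerable (r.e.) set of invariant formulas that defines all of them. Note that invariance itself does not have to be decidable for this to happen; it is already undecidable for bisimulation (see, e.g.,~\cite{vBtCY26}).

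Things are different for the equivalences most widely used in finite model theory. These are indistinguishability in the $k$-variable fragment $\FO^k$, captured by the $k$-pebble game, and indistinguishability in its extension $\CL^k$ with counting quantifiers, captured by the $(k-1)$-dimensional Weisfeiler--Leman test~\cite{CFI92,Otto97}. The invariant $\FO$-properties are then those that are also definable in the infinitary logics $L^k_{\infty\omega}$ and $C^k_{\infty\omega}$, respectively. Over arbitrary structures, compactness shows that $\FO^k$ and $\CL^k$ define all of the invariant $\FO$-properties. Over finite structures they do not. The class of finite linear orders is $\FO^2$-invariant but not $\FO^2$-definable~\cite{Otto04}. Indeed, every property of finite ordered graphs is $\FO^2$-invariant, and so, by Rossman's variable hierarchy theorem~\cite{Rossman08}, no fixed number of variables is enough. Hauke and Wa{\l}\k{e}ga~\cite{HW25}, in their solution to a problem of Barcel\'o et al.~\cite{Barcelo20}, ask which $\FO$-properties are definable in $C^2_{\infty\omega}$ and prove that the answer is not $\CL^2$; see also~\cite{FK26}.

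Each of these results eliminates particular fragments. As Alechina and Gurevich~\cite{AG97} pointed out, when a classical characterisation breaks down in the finite, one should look for a new syntax for the old semantic condition. For finite-variable invariance there is some reason for hope, since Otto~\cite{Otto97} found effective presentations of the \emph{polynomial-time} properties invariant under $\FO^2$- and $\CL^2$-equivalence. We know of no published answer to the corresponding question about \emph{first-order} properties.

We answer it negatively for $\FO^k$ and $\CL^k$, for all $k\ge2$ and every relational signature with a binary predicate. There is not even an approximate syntax: if an r.e.\ fragment of $\FO$ defines all of the $\FO^2$-invariant $\FO$-properties, then there is no $k$ such that all of its sentences are $\CL^k$-invariant (Theorem~\ref{t:fv}). The proof uses very little about these equivalences. It shows that isomorphism is the \emph{only} equivalence on graphs that has an effective syntax, refines $\CL^2$- or $\FO^3$-equivalence, and is preserved by a certain substitution operation (Theorem~\ref{t:dich}). For example, there is no effective syntax for quantum isomorphism. A second construction deals with monadic second-order logic ($\MSO$). Over finite transition systems, the bisimulation-invariant part of $\MSO$ is the modal $\mu$-calculus~\cite{CDK25}. We show that its $\CL^2$-invariant part has no effective syntax, already on graphs of treewidth two (Theorem~\ref{t:mso}).

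Some ingredients of the proofs have appeared before. Stolboushkin and Taitslin~\cite{ST99} ruled out an effective syntax for finite database queries by working in a decidable theory, and we follow this pattern. Wolter and Zakharyaschev~\cite{WZ24} proved undecidability of interpolant existence by a reduction from a correspondence problem in which a formula pairs the blocks and an indistinguishability relation compares the resulting words; our reduction divides the work in the same way. Passing distinguishability of vertices along a chain of gadgets is a technique used in~\cite{CFI92,Grohe99}.

Section~\ref{prelims} contains the definitions and four auxiliary lemmas. In Section~\ref{main}, we prove the results on $\FO^k$ and $\CL^k$ and the dichotomy using the Post Correspondence Problem. Section~\ref{other} treats homomorphism counts and $\MSO$, and Section~\ref{open} lists some questions that we could not answer.

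\section{Preliminaries}\label{prelims}

All structures are finite, non-empty and relational. A \emph{graph} is a structure with a single symmetric and irreflexive relation $E$. We denote by $\FO^k$ the set of $\FO$-formulas, with equality, that use the variables $x_1,\dots,x_k$ only. The logic $\CL^k$ also admits the quantifiers $\exists^{\ge m}x_i$. For $L\in\{\FO^k,\CL^k\}$, we write $A\equiv_L B$ if $A$ and $B$ satisfy the same $L$-sentences. The relation $\equiv_{\CL^2}$ on graphs is indistinguishability by colour refinement~\cite{IL90}. By~\cite{CFI92}, for every $k$ there are non-isomorphic graphs $G\equiv_{\CL^k}H$.

\begin{definition}
Let $\sim$ be an equivalence relation on a class $\Kc$ of structures. A sentence is \emph{$\sim$-invariant} if it has the same truth value in any two $\sim$-equivalent members of $\Kc$. A set $\Sc$ of sentences \emph{covers} a sentence $\varphi$ if some member of $\Sc$ is equivalent to $\varphi$ over $\Kc$. An \emph{effective syntax for} $\sim$ is an r.e.\ set of $\sim$-invariant $\FO$-sentences that covers every $\sim$-invariant $\FO$-sentence.
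\end{definition}

Unless stated otherwise, $\Kc$ is the class of all graphs. We abbreviate `$\equiv_L$-invariant' to `$L$-invariant'. If $\sim$ has no effective syntax, then its invariant $\FO$-properties are not captured by any logic with an r.e.\ set of sentences and a computable translation into $\FO$. Our results make no claim about logics without such a translation.

The substitution operation mentioned in the introduction is defined as follows.

\begin{definition}
A \emph{context} is a triple $\Fb=(F,U,u_0)$, where $F$ is a graph and $u_0\in U\subseteq V(F)$. For a graph $G$, the graph $\Fb[G]$ has the vertices $(V(F)\setminus U)\cup(U\times V(G))$ and the edges
\begin{itemize}
\item $\{f,f'\}$, for $f,f'\notin U$ adjacent in $F$;
\item $\{f,(u,g)\}$, for $f\notin U$ and $u\in U$ adjacent in $F$, and $g\in V(G)$;
\item $\{(u,g),(u',g)\}$, for $u,u'\in U$ adjacent in $F$, and $g\in V(G)$;
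\item $\{(u_0,g),(u_0,g')\}$, for $g,g'$ adjacent in $G$.
\end{itemize}
An equivalence relation $\sim$ on graphs is a \emph{congruence} if it contains isomorphism and $G\sim H$ implies $\Fb[G]\sim\Fb[H]$, for every context $\Fb$.
\end{definition}

\begin{lemma}\label{l:cong}
For every $k\ge2$, both $\equiv_{\FO^k}$ and $\equiv_{\CL^k}$ are congruences.
\end{lemma}
\begin{proof}
Fix $\Fb$. Let $\langle f,g\rangle$ stand for $(f,g)$ if $f\in U$, and for $f$ otherwise. For each $\CL^k$-formula $\psi$ and each $\bar f\in V(F)^k$, we construct a $\CL^k$-formula $\psi_{\bar f}$ such that, for all graphs $G$ and $\bar g\in V(G)^k$,
$$
\Fb[G]\models\psi(\langle f_1,g_1\rangle,\dots,\langle f_k,g_k\rangle)\quad\text{iff}\quad G\models\psi_{\bar f}(\bar g).
$$
An atom is translated into $\top$, $\bot$, $x_i=x_j$ or $E(x_i,x_j)$, as prescribed by the definition of $\Fb[G]$. The translation commutes with the Booleans. For $\exists^{\ge m}x_i\,\psi$, we take the disjunction of the formulas $\bigwedge_{f\in V(F)}\exists^{\ge m_f}x_i\,\psi_{\bar f[i\mapsto f]}$ over all families $(m_f)_{f\in V(F)}$ of natural numbers with sum $m$ such that $m_f\le1$ for $f\notin U$. If $m=1$, this needs no counting. So the truth value of an $L$-sentence in $\Fb[G]$ is determined by the $L$-theory of $G$, for $L\in\{\FO^k,\CL^k\}$.
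\end{proof}

\begin{lemma}\label{l:size}
If a congruence $\sim$ is different from isomorphism, then there are non-isomorphic graphs $G\sim H$ with the same number of vertices.
\end{lemma}
\begin{proof}
Take non-isomorphic $G_0\sim H_0$ with $g$ and $h$ vertices, and suppose $g\ne h$. Let $X^{+m}$ result from a graph $X$ by adding $m$ vertices, each adjacent to all other vertices. The contexts with $U=\{u_0\}$ show that $\sim$ is preserved by $X\mapsto X^{+m}$ and by disjoint union with a fixed graph. Hence
$$
G_0^{+1}\uplus H_0^{+2}\ \sim\ H_0^{+1}\uplus H_0^{+2}\ \sim\ H_0^{+1}\uplus G_0^{+2}.
$$
The connected components of the first graph have sizes $g+1$ and $h+2$, and those of the last have sizes $h+1$ and $g+2$. So these two graphs are as required.
\end{proof}

A \emph{leaf} is a vertex of degree one. We denote by $G^\circ$ the $\{E\}$-structure obtained from a graph $G$ by putting a loop on every leaf. Since being a leaf is expressible in both $\FO^3$ and $\CL^2$, we have, for $k\ge2$,
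\begin{equation}\label{e:loops}
G\equiv_{\FO^3}H\ \text{ implies }\ G^\circ\equiv_{\FO^2}H^\circ,\qquad
G\equiv_{\CL^k}H\ \text{ implies }\ G^\circ\equiv_{\CL^k}H^\circ .
\end{equation}

\begin{definition}
A set of vertices of a graph $G$ is \emph{$2$-definable} if it is defined in $G^\circ$ by an $\FO^2$-formula with one free variable. A vertex $v$ is $2$-definable if $\{v\}$ is. We call $G$ \emph{discrete} if all of its vertices are $2$-definable, and we call an $\FO$-sentence \emph{discrete} if every graph satisfying it is discrete.
\end{definition}

\begin{lemma}\label{l:ident}
If $G$ is discrete, then every $\{E\}$-structure $B\equiv_{\FO^2}G^\circ$ is isomorphic to $G^\circ$. Consequently, discrete sentences are both $\FO^3$- and $\CL^2$-invariant.
\end{lemma}
\begin{proof}
Let $\delta_v$ define the vertex $v$. One can say in $\FO^2$ that each $\delta_v$ holds for exactly one element, that each element satisfies exactly one $\delta_v$, and that $\delta_v(x)\land\delta_w(y)$ implies $E(x,y)$ or $\neg E(x,y)$, whichever is true of $(v,w)$ in $G^\circ$. These sentences determine $G^\circ$ up to isomorphism. The second claim follows by~\eqref{e:loops}.
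\end{proof}

The $2$-definable sets are closed under the Boolean operations. If $D$ is $2$-definable, then so are the set of vertices adjacent to some vertex of $D$ and the set of vertices adjacent to all of them. This gives an undirected version of the familiar fact that two variables suffice to define each element of a finite linear order.

\begin{lemma}\label{l:half}
Let $\{a_1,\dots,a_n\}$ and $\{b_1,\dots,b_n\}$ be disjoint $2$-definable sets such that $a_i$ is adjacent to $b_j$ iff $i\le j$. Then all of the $a_i$ and $b_j$ are $2$-definable.
\end{lemma}
\begin{proof}
Suppose, inductively, that $A_i=\{a_i,\dots,a_n\}$ and $B_i=\{b_i,\dots,b_n\}$ are $2$-definable. Then $a_i$ is the only vertex in $A_i$ adjacent to all of $B_i$, and $b_i$ is the only vertex in $B_i$ without a neighbour in $A_i\setminus\{a_i\}$. So $a_i$, $b_i$, $A_{i+1}$ and $B_{i+1}$ are $2$-definable.
\end{proof}

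\section{No Effective Syntax for $\FO^k$- and $\CL^k$-Invariance}\label{main}

Fix a congruence $\sim$ different from isomorphism. Using Lemma~\ref{l:size}, we also fix non-isomorphic graphs $G\sim H$ with the vertex set $[t]=\{1,\dots,t\}$. The algorithms below may depend on $G$ and $H$.

An instance $\Pc$ of the \emph{Post Correspondence Problem} (PCP) is a finite list $(v_1,w_1),\dots,(v_s,w_s)$ of pairs of non-empty words over $\{\mathtt0,\mathtt1\}$. It is \emph{solvable} if $v_{i_1}\cdots v_{i_m}=w_{i_1}\cdots w_{i_m}$, for some non-empty sequence $i_1,\dots,i_m$. Solvability is r.e.\ and undecidable~\cite{Post46}, and so the set of unsolvable instances is not r.e.

We associate with $\Pc$ two families of graphs. They will be separated by a discrete sentence if $\Pc$ is unsolvable, and by no $\sim$-invariant sentence otherwise. At the same time, it will be decidable whether a \emph{given} sentence separates them.

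Let $\Gamma=\{\mathtt0,\mathtt1,\bar{\mathtt0},\bar{\mathtt1}\}$, and let $\bar w$ be the barred copy of a word $w$. Consider the regular language
$$
W_\Pc=(v_1\bar w_1+\dots+v_s\bar w_s)^+ .
$$
For $z=z_1\cdots z_n\in W_\Pc$, denote by $I$ and $J$ the sets of positions that carry unbarred and barred letters, respectively. Both sets are non-empty. We call $z$ a \emph{solution} if the words written on $I$ and on $J$ are equal once the bars are removed. Thus, $\Pc$ is solvable iff $W_\Pc$ contains a solution.

A \emph{cell} is a pair $(i,j)\in I\times J$. Its \emph{successor} is $(i',j')$, where $i'$ is the next element of $I$ and $j'$ is the next element of $J$, provided that both exist. The successor relation partitions the cells into chains, which we call \emph{diagonals}. The \emph{main diagonal} is the one that begins with $c_0=(\min I,\min J)$. A cell $(i,j)$ is \emph{bad} if
\begin{itemize}
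\item $z_j$ is not the barred copy of $z_i$, or
\item exactly one of $i=\min I$ and $j=\min J$ holds, or
\item exactly one of $i=\max I$ and $j=\max J$ holds.
\end{itemize}

\begin{lemma}\label{l:diag}
Every diagonal other than the main one contains a bad cell. The main diagonal contains a bad cell iff $z$ is not a solution.
\end{lemma}
\begin{proof}
The first cell $(i,j)$ of a diagonal satisfies $i=\min I$ or $j=\min J$, and only $c_0$ satisfies both. This proves the first claim. The main diagonal pairs the $m$th element of $I$ with the $m$th element of $J$, for $m\le\min(|I|,|J|)$. None of its cells meets the second condition above, and one of them meets the third iff $|I|\ne|J|$. If $|I|=|J|$, then one of them meets the first condition iff the two words differ.
\end{proof}

The idea of the construction is to run $t$ parallel paths along each diagonal and to place a copy of $G$ or $H$ on the first vertices of the paths along the main diagonal. In a bad cell, the $t$ paths receive $t$ different colours. Two variables are enough to follow a path, so a single bad cell makes it possible to tell the paths apart along the whole diagonal. If the main diagonal has no bad cell, then its paths are interchangeable, and $\sim$ cannot see whether $G$ or $H$ was placed there. A first-order sentence can see this in either case, simply by quantifying over $t$ vertices.

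We need $r=t+6$ colours: $\#_1,\dots,\#_t$, the four letters of $\Gamma$, and two more called $*$ and \emph{blank}. Enumerate them as $\kappa_1,\dots,\kappa_r$. For $z\in W_\Pc$ of length $n$, a \emph{$z$-board} is any graph that has the following vertices and edges, and no others.
\begin{description}
\item[(palette)] There are vertices $\ell$, $o$, $p_1,\dots,p_r$, $q_1,\dots,q_r$. The vertex $o$ is adjacent to $\ell$ and to all $p_m$, the $q_m$ are pairwise adjacent, and $p_m$ is adjacent to $q_{m'}$ iff $m\le m'$. Every vertex outside the palette is adjacent to exactly one $q_m$, and is then said to have \emph{colour} $\kappa_m$.

\item[(word)] There are vertices $a_1,\dots,a_n$ and $b_1,\dots,b_n$. The colour of $a_i$ is $z_i$, the colour of $b_j$ is $*$, and $a_i$ is adjacent to $b_j$ iff $i\le j$.

\item[(cells)] For each cell $c=(i,j)$, there is a separate set $V_c$ of $t$ further vertices, all adjacent to $a_i$ and $b_j$. If $c$ is bad, then each of the colours $\#_1,\dots,\#_t$ occurs once in $V_c$. Otherwise, all vertices of $V_c$ are blank.

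\item[(paths)] If $c'$ is the successor of $c$, then the edges between $V_c$ and $V_{c'}$ form a perfect matching.

\item[(core)] There may be arbitrary edges inside $V_{c_0}$. The graph induced on $V_{c_0}$ is the \emph{core} of the board.
\end{description}
Observe that $\ell$ is the only leaf of a board.

For a graph $X$ with the vertex set $[t]$, the \emph{standard board} $B(z,X)$ is the $z$-board in which $V_c=\{c\}\times[t]$, the vertex $(c,g)$ has colour $\#_g$ whenever $c$ is bad, the matchings join $(c,g)$ to $(c',g)$, and $(c_0,g)$ is adjacent to $(c_0,g')$ iff $g$ and $g'$ are adjacent in $X$. We say that a sentence $\chi$ \emph{separates} $\Pc$ if
$$
B(z,G)\models\chi\quad\text{and}\quad B(z,H)\models\neg\chi,\qquad\text{for all } z\in W_\Pc .
$$

\begin{lemma}\label{l:dec}
It is decidable, given $\Pc$ and an $\FO$-sentence $\chi$, whether $\chi$ separates $\Pc$.
\end{lemma}
\begin{proof}
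Let $X\in\{G,H\}$. The vertices of $B(z,X)$ fall into finitely many sorts that do not depend on $z$. Each palette vertex is a sort of its own. The $a_i$ and the $b_j$ form two sorts indexed by positions of $z$. For each $g\in[t]$, the vertices $(c,g)$ form a sort indexed by the pairs of positions in $I\times J$.

The sets $I$ and $J$, the cell $c_0$, the bad cells and the successor relation on cells are $\FO$-definable in $z$, regarded as a linear order with a unary predicate for each letter. Therefore, for any two sorts, equality and adjacency between their vertices are given by fixed $\FO$-formulas about the indices. Replace each existential (universal) quantifier in $\chi$ with a disjunction (conjunction) over the sorts followed by quantifiers over the indices, and replace the atoms with these formulas. We obtain an $\FO$-sentence $\chi^X$ such that $z\models\chi^X$ iff $B(z,X)\models\chi$, for all $z\in W_\Pc$.

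Now, $\chi$ separates $\Pc$ iff every word in $W_\Pc$ satisfies $\chi^G\land\neg\chi^H$. By B\"uchi's theorem~\cite{Buchi60}, one can compute a finite automaton for the words satisfying this sentence. It remains to check an inclusion between two regular languages.
\end{proof}

A first-order sentence need not be able to recognise the standard boards, as this would involve comparing the colours at distant points of a path. This is why the definition of a board allows arbitrary matchings.

\begin{lemma}\label{l:def}
For every $\Pc$, there is an $\FO$-sentence $\varphi_\Pc$ that holds in a graph iff this graph is a $z$-board, for some $z\in W_\Pc$, whose core is isomorphic to $G$. The sentence $\varphi_\Pc$ separates $\Pc$.
\end{lemma}
\begin{proof}
The sentence begins with existential quantifiers for the $2r+2$ palette vertices. It says that they are distinct and have exactly the adjacencies described in \textbf{(palette)}. This makes the colours available. Let $A$ be the set of vertices with a colour from $\Gamma$, let $B$ be the set of those with colour $*$, and let $N(a)$ be the set of neighbours of $a\in A$ in $B$. Put $a\preceq a'$ iff $N(a)\supseteq N(a')$. We require that
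\begin{itemize}
\item $A$ is non-empty and linearly ordered by $\preceq$;
\item each $N(a)$ has exactly one element that belongs to no $N(a')$ with $a\prec a'$;
\item each vertex of $B$ belongs to some $N(a)$.
\end{itemize}
If $a_1\prec\dots\prec a_n$ lists $A$ and $b_i$ is the element that the second condition provides for $a_i$, then $B=\{b_1,\dots,b_n\}$ and $N(a_i)=\{b_i,\dots,b_n\}$. So \textbf{(word)} holds for the word $z$ spelled by the colours of $a_1,\dots,a_n$. Both this word and the map $a_i\mapsto b_i$ are $\FO$-definable.

To express $z\in W_\Pc$, we say that $z$ starts with an unbarred letter and that, at the first position of each maximal unbarred factor, there starts one of the words $v_m\bar w_m$, followed by an unbarred letter or by the end of $z$. The set $V_{(i,j)}$ is defined as the set of vertices outside the palette and $A\cup B$ that are adjacent to $a_i$ and $b_j$. Since $t$ is fixed, \textbf{(cells)}, \textbf{(paths)}, the absence of other vertices and edges, and the isomorphism of the core with $G$ are all first-order conditions. This completes the definition of $\varphi_\Pc$.

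Clearly, $B(z,G)\models\varphi_\Pc$. To see that $B(z,H)\not\models\varphi_\Pc$, it suffices to show that isomorphic boards have isomorphic cores. An isomorphism between boards preserves the unique leaf $\ell$, and hence $o$, the set of the $p_m$ and the set of the $q_m$. Within each of these two sets, the vertices have different numbers of neighbours in the other set. So the isomorphism preserves every $q_m$, and with it all colours. By the same count, it preserves every $a_i$ and $b_j$. Thus, it preserves $z$ and $V_{c_0}$.
\end{proof}

The next theorem states that the reduction is correct.

\begin{theorem}\label{t:red}
Let $\Pc$ be a PCP instance.
\begin{enumerate}
\item[(i)] If $\Pc$ is unsolvable, then $\varphi_\Pc$ is discrete.
\item[(ii)] If $\Pc$ is solvable, then no $\sim$-invariant sentence separates $\Pc$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Consider any $z$-board with $z\in W_\Pc$. The vertex $\ell$ is $2$-definable by $E(x,x)$, and $o$ is its only neighbour. The $p_m$ are the neighbours of $o$ other than $\ell$, and the $q_m$ are the neighbours of the $p_m$ other than $o$. By Lemma~\ref{l:half}, every palette vertex is $2$-definable, and hence so is every colour class. A second application of Lemma~\ref{l:half} shows that all $a_i$ and $b_j$ are $2$-definable. It follows that every set $V_c$ is $2$-definable.

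If $c$ is bad, then the vertices of $V_c$ have different colours, and so each of them is $2$-definable. Suppose next that $c$ and $c'$ are consecutive on a diagonal, in either order, and that each vertex of $V_c$ is $2$-definable. By \textbf{(paths)}, each vertex of $V_{c'}$ is the only neighbour in $V_{c'}$ of some vertex of $V_c$, and so is $2$-definable too. As $z$ is not a solution, every diagonal contains a bad cell by Lemma~\ref{l:diag}. Therefore, the board is discrete.

(ii) Let $z\in W_\Pc$ be a solution, and let $U$ be its main diagonal. By Lemma~\ref{l:diag}, no cell in $U$ is bad. Let $q$ be the palette vertex for the blank colour. In a standard board, the neighbours of a vertex $((i,j),g)\in U\times[t]$ outside $U\times[t]$ are then $a_i$, $b_j$ and $q$, whatever $g$ is.

Delete $U\times[t]$ from $B(z,G)$; the same graph results from deleting it from $B(z,H)$. Add each cell $(i,j)\in U$ as a new vertex, and join it to $a_i$, $b_j$, $q$ and to its successor, if there is one. Call this graph $F$, and let $\Fb=(F,U,c_0)$. Then $B(z,G)=\Fb[G]$ and $B(z,H)=\Fb[H]$. Since $G\sim H$ and $\sim$ is a congruence, $B(z,G)\sim B(z,H)$.
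\end{proof}

\begin{theorem}\label{t:main}
Let $\sim$ be a congruence different from isomorphism. Then no r.e.\ set of $\sim$-invariant $\FO$-sentences covers all discrete sentences.
\end{theorem}
\begin{proof}
Suppose $\Sc$ is such a set. If $\Pc$ is unsolvable, then $\Sc$ covers $\varphi_\Pc$ by Theorem~\ref{t:red}~(i), and so some $\chi\in\Sc$ separates $\Pc$ by Lemma~\ref{l:def}. If $\Pc$ is solvable, then no $\chi\in\Sc$ separates it, by Theorem~\ref{t:red}~(ii). Enumerating $\Sc$ and applying Lemma~\ref{l:dec} to each of its members, we obtain a procedure that halts on exactly the unsolvable instances. But this set of instances is not r.e.
\end{proof}

Our two main results now follow.

\begin{theorem}\label{t:dich}
Let $\sim$ be a congruence that refines $\equiv_{\CL^2}$ or $\equiv_{\FO^3}$. Then $\sim$ has an effective syntax iff $\sim$ is isomorphism. In particular, over graphs, there is no effective syntax for $\equiv_{\CL^k}$ with $k\ge2$ or for $\equiv_{\FO^k}$ with $k\ge3$.
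\end{theorem}
\begin{proof}
The set of all $\FO$-sentences is an effective syntax for isomorphism. For any other $\sim$, the discrete sentences are $\sim$-invariant by Lemma~\ref{l:ident}, and so Theorem~\ref{t:main} applies. The last claim follows from Lemma~\ref{l:cong} and the existence of non-isomorphic $\CL^k$-equivalent graphs~\cite{CFI92}.
\end{proof}

\begin{theorem}\label{t:fv}
Let $k\ge2$, and let $\sigma$ be a finite relational signature with a binary predicate. Over finite $\sigma$-structures, no r.e.\ set of $\CL^k$-invariant $\FO$-sentences covers all $\FO^2$-invariant $\FO$-sentences. Consequently, neither $\equiv_{\FO^k}$ nor $\equiv_{\CL^k}$ has an effective syntax.
\end{theorem}
\begin{proof}
Call the binary predicate $E$. For a graph $X$, regard $X^\circ$ as a $\sigma$-structure in which all other predicates are empty. Suppose $\Sc$ is a set of the kind described. For each $\chi\in\Sc$, we can compute a sentence $\chi^\circ$ such that $X\models\chi^\circ$ iff $X^\circ\models\chi$, for all graphs $X$. By~\eqref{e:loops}, $\chi^\circ$ is $\CL^k$-invariant over graphs.

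Let $\varphi$ be discrete. There is an $\FO$-sentence $\varphi'$ saying that the $\{E\}$-reduct of a structure has the form $X^\circ$, for a graph $X\models\varphi$. By Lemma~\ref{l:ident}, $\varphi'$ is $\FO^2$-invariant. So it is equivalent to some $\chi\in\Sc$, and then $\chi^\circ$ is equivalent to $\varphi$ over graphs. Thus, $\{\chi^\circ\mid\chi\in\Sc\}$ covers all discrete sentences, contrary to Theorem~\ref{t:main} for the congruence $\equiv_{\CL^k}$.

For the last claim, note that $\FO^2$-invariant sentences are $\FO^k$-invariant, and $\FO^k$-invariant sentences are $\CL^k$-invariant.
\end{proof}

It is essential here that $k$ is the same for the whole set, as every $\FO$-sentence is $\FO^k$-invariant for some $k$.

\section{No Effective Syntax for Homomorphism Counts and Monadic Second-Order Logic}\label{other}

Many relaxations of isomorphism can be described by counting homomorphisms. For a class $\Mc$ of graphs, write $G\equiv_\Mc H$ if every $K\in\Mc$ has as many homomorphisms into $G$ as into $H$. If $\Mc$ is the class of forests, then $\equiv_\Mc$ is $\equiv_{\CL^2}$~\cite{Dvorak10}. If $\Mc$ is the class of planar graphs, then $\equiv_\Mc$ is quantum isomorphism~\cite{MR20}, which is different from isomorphism~\cite{Atserias19}. The counting argument in the next proof is of the kind used by Seppelt~\cite{Seppelt24} for other graph operations.

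\begin{theorem}\label{t:hom}
Let $\Mc$ be a minor-closed class that contains all forests. Then $\equiv_\Mc$ has an effective syntax iff it is isomorphism. In particular, quantum isomorphism has no effective syntax.
\end{theorem}
\begin{proof}
As $\equiv_\Mc$ refines $\equiv_{\CL^2}$, by Theorem~\ref{t:dich} we only need to check that it is a congruence. Take $K\in\Mc$ and a context $\Fb=(F,U,u_0)$. Composing a homomorphism $K\to\Fb[G]$ with the projection onto $V(F)$ gives a map $\pi\colon V(K)\to V(F)$. This map sends the ends of each edge either to adjacent vertices of $F$ or both to $u_0$.

Fix any $\pi$ with this property, and let $K'$ be the subgraph of $K$ induced on $\pi^{-1}(U)$. The homomorphisms that project to $\pi$ correspond bijectively to the maps $\gamma\colon V(K')\to V(G)$ such that, for each edge $\{x,y\}$ of $K'$, the vertices $\gamma(x)$ and $\gamma(y)$ are equal if $\pi(x)\ne\pi(y)$ and adjacent if $\pi(x)=\pi(y)$. If $K'$ has no vertices, there is one such map. Otherwise, contract the edges of the first kind. If an edge of the second kind becomes a loop, there is no such map. If none does, these maps correspond to the homomorphisms into $G$ from a minor of $K$, and this minor belongs to $\Mc$. In all cases, the number is the same for $G$ and $H$ whenever $G\equiv_\Mc H$. Summing over $\pi$ gives $\Fb[G]\equiv_\Mc\Fb[H]$.
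\end{proof}

The proof of Lemma~\ref{l:dec} does not extend to $\MSO$, because a set of cells is a binary relation on positions. For colour refinement, however, the boards can be replaced with graphs of treewidth two. In the rest of this section, a \emph{coloured graph} is a graph whose vertices are partitioned by seven unary predicates $\mathit{Spine}$, $S$, $S'$, $T$, $T'$, $K_1$, $K_2$. Let $\mathcal T_2$ be the class of coloured graphs of treewidth at most two. We use two known facts:
\begin{description}
\item[(F1)] It is decidable whether a given $\MSO$-sentence holds in all members of $\mathcal T_2$~\cite{CE12}.
\item[(F2)] Suppose two coloured graphs have the same number of vertices of each colour, and there are numbers $d(\kappa,\kappa')$ such that, in both graphs, every vertex of colour $\kappa$ has exactly $d(\kappa,\kappa')$ neighbours of colour $\kappa'$. Then the two graphs are $\CL^2$-equivalent~\cite{IL90}.
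\end{description}

A \emph{two-counter machine} $M$ has finitely many states and transitions between them. A transition may test some of the counters for zero, and then adds $-1$, $0$ or $1$ to each counter. Counter values must stay non-negative. We say that $M$ \emph{halts} if it has a run of length at least two from its initial state to its final state, with both counters zero at the start and at the end. Halting is r.e.\ and undecidable~\cite{Minsky67}.

A \emph{link} from a spine vertex $u$ to a spine vertex $v$ consists of edges $\{u,x\}$, $\{x,y\}$, $\{y,v\}$, where $x$ and $y$ have no other neighbours. It is an \emph{$S$-link}, a \emph{$T$-link} or an \emph{$\alpha$-link}, for $\alpha=1,2$, if the colours of $(x,y)$ are $(S,S')$, $(T,T')$ or $(K_\alpha,K_\alpha)$, respectively. So $S$- and $T$-links have a direction, while $\alpha$-links do not. If $u=v$, we call the link \emph{closed}.

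An \emph{$M$-ring} consists of spine vertices $u_0,\dots,u_{2n-1}$, where $n\ge2$ and indices are taken modulo $2n$, together with links that satisfy the following conditions.
\begin{description}
\item[(rotation)] There is one $S$-link from $u_i$ to $u_{i+1}$, for each $i$, and there are no other $S$-links.

\item[(transposition)] There is one $T$-link from $u_0$ to $u_1$, one from $u_1$ to $u_0$, and one closed $T$-link at every other spine vertex. There are no other $T$-links.

\item[(counters)] Every $\alpha$-link is closed or joins some $u_i$ and $u_{i+1}$. We denote by $m_i^\alpha$ the number of $\alpha$-links joining $u_i$ and $u_{i+1}$, and by $l_i^\alpha$ the number of closed $\alpha$-links at $u_i$.

\item[(control)] There is a path $\tau_0,\dots,\tau_{n-1}$ of transitions from the initial to the final state of $M$ such that, for all $j<n$ and $\alpha=1,2$, we have $m_0^\alpha=0$, $l_{2j}^\alpha=1$ and $l_{2j+1}^\alpha=1+d_j^\alpha$, where $d_j^\alpha$ is the number that $\tau_j$ adds to counter $\alpha$. Moreover, $m_{2j}^\alpha=0$ whenever $\tau_j$ tests counter $\alpha$.
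\end{description}
An $M$-ring is a subdivision of a cycle with parallel edges and loops, and so belongs to $\mathcal T_2$. From $M$, one can compute an $\MSO$-sentence $\varrho_M$ defining the $M$-rings. Set quantifiers are used to say that the $S$-links form a single cycle of even length and to label the vertices $u_{2j}$ with the transitions $\tau_j$. The remaining conditions are first-order, since numbers of links are only compared with $0$, $1$ and $2$.

\begin{lemma}\label{l:ring}
If $M$ does not halt, then $\varrho_M$ is $\CL^2$-invariant over all coloured graphs. If $M$ halts, then $\varrho_M$ is not $\CL^2$-invariant over $\mathcal T_2$.
\end{lemma}
\begin{proof}
In an $M$-ring, the vertex $u_i$ has $D_i^\alpha=m_{i-1}^\alpha+m_i^\alpha+2l_i^\alpha$ neighbours of colour $K_\alpha$. By \textbf{(control)},
\begin{equation}\label{e:deg}
D_{2j+1}^\alpha-D_{2j+2}^\alpha=m_{2j}^\alpha+2d_j^\alpha-m_{2j+2}^\alpha .
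\end{equation}

Suppose that $M$ does not halt, and let $R$ be an $M$-ring. We claim that different spine vertices of $R$ have different $\CL^2$-types. Assume otherwise. For any $\CL^2$-formula $\psi(x)$, another $\CL^2$-formula says that the $S$-link leaving $x$ ends in a vertex satisfying $\psi$, and likewise for $T$. So the relation `having the same $\CL^2$-type' on the spine is preserved by the rotation $u_i\mapsto u_{i+1}$ and by the transposition of $u_0$ and $u_1$. Every permutation of the spine is a product of these two. Hence all spine vertices have the same type, and $D_i^\alpha$ does not depend on $i$. Now~\eqref{e:deg} gives $m_{2j+2}^\alpha=m_{2j}^\alpha+2d_j^\alpha$, for all $j<n$. As $m_0^\alpha=m_{2n}^\alpha=0$, the numbers $m_{2j}^\alpha/2$ are the counter values in a halting run along $\tau_0,\dots,\tau_{n-1}$, with the zero tests guaranteed by \textbf{(control)}. This contradiction proves the claim.

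Thus, each spine vertex $u$ is defined in $R$ by a $\CL^2$-formula $\delta_u$. Let $R'\equiv_{\CL^2}R$. One can say in $\CL^2$ that spine vertices are pairwise non-adjacent, and that every other vertex has exactly two neighbours, one on the spine and one of the colour required in a link. So $R'$ also consists of spine vertices and links, and the $\delta_u$ give a bijection between the two spines. For any $u$, $v$ and any colour $\kappa\ne\mathit{Spine}$, a $\CL^2$-sentence specifies how many vertices of colour $\kappa$ are adjacent to $u$ and have their non-spine neighbour adjacent to $v$. These numbers determine how many links of each kind lead from $u$ to $v$. Therefore, $R'$ is isomorphic to $R$. It follows that $\varrho_M$ is $\CL^2$-invariant.

Now suppose that $M$ has a halting run $\tau_0,\dots,\tau_{n-1}$ with counter values $c_0^\alpha,\dots,c_n^\alpha$. Choose an integer $D\ge2\max_{j,\alpha}c_j^\alpha$. Let $R$ be the $M$-ring for this run with $m_{2j}^\alpha=2c_j^\alpha$ and $m_{2j+1}^\alpha=D-2c_{j+1}^\alpha$. Then $D_{2j+2}^\alpha=D+2$ and, by~\eqref{e:deg}, also $D_{2j+1}^\alpha=D+2$. Obtain $R'$ from $R$ by replacing the two $T$-links between $u_0$ and $u_1$ with closed $T$-links at $u_0$ and at $u_1$. In both graphs, each spine vertex has one neighbour of each of the colours $S,S',T,T'$ and $D+2$ neighbours of each of the colours $K_1,K_2$. The colours of the two neighbours of any other vertex are determined by its own colour. So $R\equiv_{\CL^2}R'$ by \textbf{(F2)}. Both graphs belong to $\mathcal T_2$, but $R'$ violates \textbf{(transposition)}.
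\end{proof}

\begin{theorem}\label{t:mso}
Let $\Kc\supseteq\mathcal T_2$ be any class of coloured graphs. Over $\Kc$, it is undecidable whether an $\MSO$-sentence is $\CL^2$-invariant, and no r.e.\ set of $\CL^2$-invariant $\MSO$-sentences covers all $\CL^2$-invariant $\MSO$-sentences.
\end{theorem}
\begin{proof}
The first claim is immediate from Lemma~\ref{l:ring}. Suppose $\Sc$ is an r.e.\ set as in the second claim. By the same lemma, $M$ does not halt iff some member of $\Sc$ is equivalent to $\varrho_M$ over $\mathcal T_2$. In view of \textbf{(F1)}, non-halting would then be r.e.
\end{proof}

The bound on treewidth cannot be lowered: $\CL^2$-equivalent coloured forests are isomorphic~\cite{IL90}, and so every sentence is $\CL^2$-invariant over forests.

\section{Open Problems}\label{open}

We have shown that the characterisation theorems for finite-variable logics cannot be repaired over finite structures by choosing another r.e.\ fragment of $\FO$. Our constructions do not answer the following questions.
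\begin{itemize}
\item Is there an r.e.\ set of $\MSO$-sentences that defines exactly the $\CL^k$-invariant $\MSO$-properties, for $k\ge3$? Is $\CL^3$-invariance of $\MSO$-sentences decidable over graphs of any fixed treewidth? The graphs $R$ and $R'$ in Lemma~\ref{l:ring} are easily told apart with three variables.

\item Does $\equiv_{\CL^2}$ have an effective first-order syntax over planar graphs, or over graphs of bounded degree? Boards contain large complete bipartite subgraphs, while the definition of rings needs set quantifiers.

\item For which minor-closed classes $\Mc$ that exclude a forest does $\equiv_\Mc$ have an effective syntax? Theorem~\ref{t:main} still applies to them, but Lemma~\ref{l:ident} no longer guarantees that discrete sentences are invariant.
\end{itemize}

\end{document}
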